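\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\degrc}{\deg_{\operatorname{rc}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title{A short proof of the degree formulae for diagram monoids}
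\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cirpons, East and Mitchell determined the minimum transformation degrees of the partition, partial Brauer, Brauer, planar partition, Motzkin and Temperley--Lieb monoids. We give a short proof of all their formulae, treating the six families together and making no use of the classification of congruences. It rests on two elementary lemmas, which reduce the problem to diagrams with two or four vertices.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

By Cayley's Theorem, a finite monoid $M$ acts faithfully on some finite set. The least size of such a set is the \emph{degree} $\deg(M)$. Allowing partial maps gives the variant $\deg'(M)$, and allowing only actions on the classes of a right congruence gives $\degrc(M)$. Exact values are rare. They are known for rectangular bands \cite{CEFMPQ}, and the problem has been reduced to group theory for inverse semigroups by Schein \cite{Schein}, and for Rhodes semisimple semigroups by Margolis and Steinberg~\cite{MS}.

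The classical diagram monoids lie outside these classes. Their degrees were found by Cirpons, East and Mitchell, whose result is as follows.

\begin{thm}[\cite{CEM}]\label{thm:main}
For each monoid $M$ in Table~\ref{tab:main}, $\deg'(M)$ has the value shown, and $\deg(M)=1+\deg'(M)$. Moreover, $\degrc(M)=\deg(M)$, except possibly when $M=\B_n$ with $n$ even.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Family & $M$ & Range & $\deg'(M)$\\
\hline
partition & $\P_n$ & $n\geq2$ & $\frac12\big(B(n+2)-B(n+1)+B(n)\big)$\\
partial Brauer & $\PB_n$ & $n\geq2$ & $\frac12 I(n+2)$\\
Brauer & $\B_n$ & $n\geq3$ odd & $\frac12(n+1)\cdot n!!$\\
 & & $n\geq4$ even & $\frac18(n+2)(n+4)\cdot(n-1)!!$\\
planar partition & $\PP_n$ & $n\geq2$ & $C(n+2)-2C(n+1)+C(n)$\\
Motzkin & $\M_n$ & $n\geq2$ & $M(n+2)-M(n+1)$\\
Temperley--Lieb & $\TL_n$ & $n=2k-1\geq3$ & $C(k+1)-C(k)$\\
 & & $n=2k\geq4$ & $C(k+2)-2C(k+1)+C(k)$\\
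\hline
\end{tabular}
\caption{The partial degrees, in terms of the Bell, involution, Catalan and Motzkin sequences $B$, $I$, $C$ and $M$, and the double factorial $n!!=n(n-2)\cdots1$.}
\label{tab:main}
\end{table}

The only earlier proof we know of is the one in \cite{CEM}. It starts from the minimal congruences of each monoid, which are taken from the classification in \cite{EMRT}, and then divides into four parts: one for $\P_n$, $\PB_n$, $\PP_n$ and $\M_n$, one for odd $\TL_n$, and one for each parity of $\B_n$. Between them, the lower bounds need ten separation statements and four disjointness arguments. The Brauer upper bounds use relative Green's relations and a push-out of actions.

The proof below comes from allowing the two rows of a diagram to have different lengths. In each family, consider the least number $m$ of vertices that supports two different diagrams; this is $2$ or $4$. The pairs of elements examined one at a time in \cite{CEM} are then all instances of a single configuration, namely two diagrams on $m$ vertices, of which $r$ lie in the upper row. This simplifies the argument in three ways.
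\begin{itemize}
\item Any two distinct diagrams can be cut down to such a pair (Lemma~\ref{lem:red}). This replaces the classification of congruences.
\item Moving vertices from one row to the other changes $r$, so that a single separation statement is enough (Lemma~\ref{lem:sep}).
\item A diagram of rank less than $r$ cannot distinguish the members of such a pair, by minimality of $m$. This gives all the disjointness statements at once.
\end{itemize}
The Brauer actions are also described directly, as actions on decorated matchings. Apart from the basic properties of diagram categories and the numbers of diagrams in them, the only result we quote is the classical isomorphism between planar partitions and even Temperley--Lieb diagrams.

Several ingredients are due to others. From \cite{CEM} we keep the outline of the lower bound (find disjoint sets of points indexed by low ranks, and then one further point), the test diagrams used in Lemma~\ref{lem:sep} when $m=2$, and essentially all of the counting in Section~\ref{sect:C}. The action in Section~\ref{subsect:marks} is their action on projections of rank at most $2$, written in terms of marked blocks and extended to the partition category. Sorting points by rank is a form of the argument with apexes in \cite[Section~2]{MS}, and distinguishing points by their responses to tests is the idea behind the Myhill--Nerode Theorem \cite{Nerode}. Moving vertices between rows is the standard duality of diagram categories; see for example \cite{LZ}. For the congruences and the faithful matrix representations of these categories, neither of which is needed here, see \cite{ER} and \cite{EJK}.

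Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:tools} contains the two lemmas. In Section~\ref{sect:deg} we obtain one expression for the degree that covers all six families (Theorem~\ref{thm:sum}), and in Section~\ref{sect:C} we evaluate it.

\section{Preliminaries}\label{sect:prelim}

Here we set out our conventions for actions (Section~\ref{subsect:act}) and diagrams (Section~\ref{subsect:D}). A fuller account of the latter is in \cite[Section~4]{DDE}.

\subsection{Actions}\label{subsect:act}

An \emph{action} of a monoid $M$ on a set $Y$ is a map $(y,\al)\mapsto y\al$ with $(y\al)\be=y(\al\be)$. It is \emph{faithful} if distinct elements of $M$ induce distinct maps. Partial maps on $N$ points amount to maps on $N+1$ points that fix a given one of them. Hence $\deg(M)\leq1+\deg'(M)$, with equality if some faithful action of degree $\deg(M)$ has a global fixed point.

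An action is \emph{monogenic} if $Y=yM$ for some $y\in Y$. It is then isomorphic to the action on the classes of the right congruence $\{(\al,\be):y\al=y\be\}$. Hence $\degrc(M)=\deg(M)$ if some faithful action of degree $\deg(M)$ is monogenic.

\subsection{Diagram categories}\label{subsect:D}

For $p,q\geq0$, let $\P_{p,q}$ be the set of partitions, or \emph{diagrams}, whose vertices form an upper row $1,\ldots,p$ and a lower row $1',\ldots,q'$. Given $\al\in\P_{p,q}$ and $\be\in\P_{q,s}$, we draw each block as a connected graph, and identify the lower row of $\al$ with the upper row of $\be$. The components of this \emph{product graph} induce a partition $\al\be\in\P_{p,s}$ of the two outer rows. This defines the partition category $\P$.

A diagram is \emph{planar} if no two of its blocks cross with respect to the cyclic order $1,\ldots,p,q',\ldots,1'$. The subcategories $\PB$ and $\B$ consist of the diagrams whose blocks all have size at most $2$, and exactly $2$, respectively. The planar diagrams in $\P$, $\PB$ and $\B$ form the subcategories $\PP$, $\M$ and $\TL$. From now on $\K$ denotes any one of these six categories, and $\K_n=\K_{n,n}$ is the corresponding monoid, with identity $\id_n$. The permutations in $\K_r$ form a group $G_r$, which is trivial in the three planar cases and is the symmetric group otherwise.

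Each $\K$ is closed under the reflection $\al\mapsto\al^*$ that exchanges the rows, and under placing diagrams side by side, written $\al\oplus\be$. Renaming each lower vertex $j'$ as $p+q+1-j$ gives a bijection $\K_{p,q}\to\K_{p+q,0}:\theta\mapsto\theta^\flat$, which bends the lower row up around the right-hand side. Comparing product graphs gives
\begin{equation}\label{eq:bend}
(\al\theta)^\flat=(\al\oplus\id_q)\,\theta^\flat\qquad\text{for $\al\in\K_{r,p}$ and $\theta\in\K_{p,q}$.}
\end{equation}

A \emph{transversal} is a block meeting both rows, and the \emph{rank} of a diagram is its number of transversals. Let $H_{r,n}$ be the set of diagrams of rank $r$ in $\K_{r,n}$. Each upper vertex of such a diagram lies in a transversal of its own, so
\begin{equation}\label{eq:inv}
\eta\eta^*=\id_r\qquad\text{for $\eta\in H_{r,n}$.}
\end{equation}
In particular, $G_r$ acts freely on $H_{r,n}$ from the left. If $\al\in\K_{p,q}$ has rank $s$, then cutting through its transversals, taken from left to right, gives a factorisation $\al=\lam\eta$ in which $\lam\in\K_{p,s}$ and $\eta\in\K_{s,q}$ have rank $s$.

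Finally, tracing around the blocks of a planar diagram gives bijections
\begin{equation}\label{eq:PPTL}
\PP_{p,q}\to\TL_{2p,2q}\qquad\text{that preserve products and double ranks;}
\end{equation}
see \cite[Section~1]{HR} and \cite[Section~4]{DDE}.

\section{Marked partitions and small diagrams}\label{sect:tools}

We first describe an action of the partition category (Section~\ref{subsect:marks}), and then prove the two lemmas on which everything else depends (Section~\ref{subsect:small}).

\subsection{Marked partitions}\label{subsect:marks}

A \emph{state} on $p$ points is either the symbol $\infty$, or a partition of $\{1,\ldots,p\}$ in which at most two blocks are \emph{marked}. For such a state $x$ and for $\al\in\P_{p,q}$, we define a state $x\al$ on $q$ points. We put $\infty\al=\infty$. If $x\neq\infty$, we regard $x$ as an element of $\P_{0,p}$ and form its product graph with $\al$.
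\begin{itemize}
\item If two marked blocks lie in the same component, then $x\al=\infty$.
\item Otherwise $x\al$ is the usual product, with a block marked when its component contains a marked block of $x$.
\end{itemize}
So a mark is lost when its component does not reach the lower row. Such a component is unaffected by any diagram attached later. It follows that $(x\al)\be=x(\al\be)$, since both sides are given by the above rule applied to the product graph of all three factors.

\subsection{Small diagrams}\label{subsect:small}

Let $m=4$ if $\K$ is $\B$ or $\TL$, and let $m=2$ otherwise. Then
\begin{equation}\label{eq:min}
|\K_{p,q}|\leq1\qquad\text{whenever $p+q<m$.}
\end{equation}
We call a diagram \emph{small} if it has exactly $m$ vertices. For $0\leq r\leq m$, the set $\K_{r,m-r}$ consists of three small diagrams if $\K=\B$, and of two otherwise. Define
\[
\gamma_2=2\ \text{ for $\P$ and $\PB$},\qquad \gamma_3=2\text{ and }\gamma_4=8\ \text{ for $\B$},\qquad \gamma_r=1\ \text{ in all other cases}.
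\]
By inspection, the stabiliser $\{g\in G_r:g\si=\si\}$ of a diagram $\si\in\K_{r,m-r}$ has order $\gamma_r$, unless $\K=\B$, $r=2$ and $\si$ is not a permutation.

\begin{lemma}\label{lem:red}
If $\al,\be\in\K_{p,q}$ are distinct, then $\lam\al\rho$ and $\lam\be\rho$ are distinct small diagrams for some $\lam,\rho\in\K$.
\end{lemma}

\begin{proof}
By \eqref{eq:min} and induction, it suffices to assume that $p+q>m$, and to find a multiplication that lowers the number of vertices while keeping $\al$ and $\be$ distinct.

If $m=2$, choose two vertices that share a block in exactly one of $\al$ and $\be$, and delete any third vertex. This deletion is multiplication by a diagram from $\M\subseteq\K$.

Now let $m=4$, so that $p+q\geq6$. To \emph{cap} two adjacent vertices of a row is to join them and then delete them; this is multiplication by a diagram from $\TL\subseteq\K$. Suppose first that $\al$ and $\be$ have a common block $\{i,k\}$. One of its vertices, say $i$, has a neighbour $j$ in its row. In both diagrams, capping $i,j$ just removes this block and, if $j\neq k$, renames $j$ as $k$. So they remain distinct.

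If there is no common block, take three consecutive vertices $i,j,k$ of a row, and write $\bar v$ for the partner of a vertex $v$ in $\be$. Some block of $\al$ avoids $i$ and $j$. If capping $i,j$ makes $\al$ and $\be$ equal, then this block must be created in $\be$ by the capping, and so it is $\{\bar\imath,\bar\jmath\}$. Likewise, if capping $j,k$ makes them equal, then $\{\bar\jmath,\bar k\}$ is a block of $\al$. These cannot both be blocks of $\al$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $0\leq r\leq m$ and $n\geq0$, let $\si\in\K_{r,m-r}$, and suppose $\eta,\eta'\in H_{r,n}$ satisfy
\begin{equation}\label{eq:test}
\eta\theta=\si\iff\eta'\theta=\si\qquad\text{for all $\theta\in\K_{n,m-r}$.}
\end{equation}
Then $\eta'=g\eta$ for some $g\in G_r$ with $g\si=\si$.
\end{lemma}

\begin{proof}
It is enough to show that $\eta'=g\eta$ for some permutation $g$. Indeed, we then have $g=\eta'\eta^*\in G_r$, and taking $\theta=\eta^*\si$ in \eqref{eq:test} gives $g\si=\si$.

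By \eqref{eq:bend}, the hypothesis passes to $\eta\oplus\id_{m-r}$, $\eta'\oplus\id_{m-r}$ and $\si^\flat$. A permutation of the upper row that takes the first of these to the second must fix the added vertices. So we may assume that $r=m$. The case $\K=\TL$ now follows from the case $\K=\PP$ by \eqref{eq:PPTL}, the conclusion being $\eta'=\eta$ in both. This leaves the cases $m=2$ and $\K=\B$.

When $m=2$ the set $\K_{2,0}$ has two elements, and \eqref{eq:test} says the same for each, so we take $\si$ to consist of two singletons. In all cases, then, $\si$ has two blocks. Mark both to obtain a state $w$, and put $x=w\eta$ and $x'=w\eta'$. Each of these has two marked blocks. Since $\si$ is the only $\tau\in\K_{m,0}$ with $w\tau\neq\infty$, the hypothesis becomes
\begin{equation}\label{eq:test2}
x\theta=\infty\iff x'\theta=\infty\qquad\text{for all $\theta\in\K_{n,0}$.}
\end{equation}
The unmarked blocks of $x$ are the non-transversals of $\eta$. Its marked blocks are the lower parts of the transversals, united in pairs when $\K=\B$ (in which case these parts are single vertices). So $x$ determines $\eta$ up to a permutation of the upper row, and it remains to show that $x=x'$.

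Let $E$ consist either of one pair of points, or of two non-crossing pairs whose four points lie in different blocks of $x$. We can extend $E$ to a diagram $\theta\in\K_{n,0}$ that connects only those blocks of $x$ that $E$ connects. If $m=2$, we add singletons. If $\K=\B$, we start from the matching $x$, and for each $\{i,j\}\in E$ that is not already a block we replace the blocks $\{i,\bar\imath\},\{j,\bar\jmath\}$ by $\{i,j\},\{\bar\imath,\bar\jmath\}$. Applying \eqref{eq:test2} to this $\theta$ shows that
\begin{equation}\label{eq:E}
\text{if $E$ connects the marked blocks of $x'$, then it connects the marked blocks of $x$.}
\end{equation}

By \eqref{eq:E} for single pairs, and by symmetry, the same pairs of points join the two marked blocks in $x$ as in $x'$. A complete bipartite graph determines its two parts, so $x$ and $x'$ have the same marked blocks. Choose points $i$ and $j$, one from each. Suppose $k$ and $l$ lie in one unmarked block of $x'$ but in different blocks of $x$. Only one of the three pairings of four points is crossing, so we may take $E$ to be one of $\{\{i,k\},\{j,l\}\}$ and $\{\{i,l\},\{j,k\}\}$. This contradicts~\eqref{eq:E}. By symmetry again, the unmarked blocks also agree.
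\end{proof}

\section{The six diagram monoids}\label{sect:deg}

Fix a monoid $M=\K_n$ from Table~\ref{tab:main}, and write $H_r=H_{r,n}$. Let
\[
R=\{0\leq r\leq m:\K_{r,n}\neq\varnothing\}=
\begin{cases}
\{0,1,2\}&\text{if $m=2$}\\
\{1,3\}&\text{if $m=4$ and $n$ is odd}\\
\{0,2,4\}&\text{if $m=4$ and $n$ is even,}
\end{cases}
\]
and put $e=\min R$ and $t=\max R=m-e$. The set $R$ is closed under $r\mapsto m-r$. The ranges in Table~\ref{tab:main} say precisely that $n\geq t$, so $H_r\neq\varnothing$ for all $r\in R$. In this section we prove:

\begin{thm}\label{thm:sum}
We have
\[
\deg'(M)=N\qquad\text{and}\qquad\deg(M)=1+N,\qquad\text{where}\qquad N=\sum_{r\in R}\frac{|H_r|}{\gamma_r}.
\]
Unless $M=\B_n$ with $n$ even, we also have $\degrc(M)=1+N$.
\end{thm}

The statement for $\TL_{2k}$ is equivalent to that for $\PP_k$ by \eqref{eq:PPTL}, so we assume that $n$ is odd if $\K=\TL$. In view of Section~\ref{subsect:act}, the theorem then follows from Propositions~\ref{prop:up} and~\ref{prop:low}.

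\subsection{Upper bound}\label{subsect:up}

We choose a state $w_r$ on $r$ points for each $r\in R$. If $m=2$, then $w_r$ consists of $r$ marked singletons. If $m=4$, we take
\[
w_0=\varnothing,\qquad w_1=\{\{1\}\},\qquad w_3=\{\{1\},\{2,3\}\},\qquad w_4=\{\{1,2\},\{3,4\}\},
\]
with every block marked.

This leaves $w_2$ in the even Brauer case. Here a mark would not detect the transposition in $G_2$, so for this case only we alter the definition of a state. It is now either $\infty$, or a perfect matching that is undecorated, or has one \emph{oriented} block, or has two marked blocks. Marks move as before, except that a lone surviving mark is erased. An oriented block orients the path or cycle containing it in the product graph; a path passes its orientation to the resulting block, and on a cycle it is lost. We still have $(x\al)\be=x(\al\be)$. Indeed, orientations can be read from the product graph of all three factors, and a lone mark never leads to $\infty$, so it does not matter when it is erased. We let $w_2$ be the block $\{1,2\}$, oriented from $1$ to $2$.

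In every case, define
\[
X_q=\{\infty\}\cup\bigcup_{r\in R}w_r\K_{r,q}.
\]
Then $X_p\K_{p,q}\subseteq X_q$. In particular $M$ acts on $X_n$, with $\infty$ as a global fixed point.

\begin{prop}\label{prop:up}
We have $|X_n|\leq1+N$, and the action of $M$ on $X_n$ is faithful. Outside the even Brauer case, it is also monogenic.
\end{prop}

\begin{proof}
\textbf{Size.} Write a given $x\in X_n\setminus\{\infty\}$ as $w_r\al$, with $r$ as small as possible. We claim that $\al\in H_r$. If not, then $\al=\lam\eta$, where $\lam\in\K_{r,s}$ has rank $s<r$; note that $s\in R$ and $w_r\lam\neq\infty$. If $s\leq1$, then $w_r\lam=w_s$. Otherwise we are in the even Brauer case, with $s=2$ and $r=4$. Then $w_4\lam$ has just one block, so it is undecorated and belongs to $w_0\K_{0,2}$. Either way $r$ was not minimal, which proves the claim. Since $w_r$ is fixed by $\gamma_r$ elements of $G_r$, which acts freely on $H_r$, we have $|w_rH_r|\leq|H_r|/\gamma_r$. Thus $|X_n|\leq1+N$.

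\step{Faithfulness} If $\al,\be\in M$ agree on $X_n$, then $\lam\al\rho$ and $\lam\be\rho$ agree on $X_r$ for all $\lam\in\K_{r,n}$ and $\rho\in\K_{n,m-r}$. By Lemma~\ref{lem:red}, we therefore need only check that distinct $\si,\tau\in\K_{r,m-r}$ disagree on $X_r$, for each $r\in R$.
\begin{itemize}
\item If $r=e$, then $w_e\si$ is just $\si$, with its upper vertex (if any) replaced by a mark. So $w_e\si\neq w_e\tau$.
\item If $e<r<t$, then either $m=2$ and $r=1$, or $\K=\B$ and $r=2$. In the first case the two diagrams keep and lose the mark of $w_1$. In the second, the three diagrams keep, reverse and lose the orientation of $w_2$.
\item If $r=t$, then exactly one $\kappa\in\K_{t,e}$ has $w_t\kappa\neq\infty$. This suffices when $|\K_{t,e}|=2$. If $\K=\B$, choose $g\in G_t$ with $g\si=\kappa$. Then $(w_tg)\si\neq\infty=(w_tg)\tau$.
\end{itemize}

\step{Monogenicity} Outside the even Brauer case we have $w_e=w_t\kappa$, and when $m=2$ we obtain $w_1$ from $w_2$ by deleting a vertex. We have also just seen that $w_t$ can be sent to $\infty$. So $X_n=w_t\K_{t,n}$. For any $\eta\in H_t$ we have $\K_{t,n}=\eta M$ by \eqref{eq:inv}, and hence $X_n=(w_t\eta)M$.
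\end{proof}

\subsection{Lower bound}\label{subsect:low}

\begin{prop}\label{prop:low}
If $M$ acts faithfully on a set $Y$, then $|Y|\geq1+N$.
\end{prop}

\begin{proof}
For each $r\in R$, fix $\lam_r\in\K_{n,r}$ of rank $r$, and $\rho_r\in H_{m-r}$. Also fix distinct $\si_r,\tau_r\in\K_{r,m-r}$, taking these to be the two permutations when $\K=\B$ and $r=2$. By \eqref{eq:inv}, the elements $\lam_r\si_r\rho_r$ and $\lam_r\tau_r\rho_r$ of $M$ are distinct, so they disagree at some $y_r\in Y$. Define
\[
f_r:\K_{r,m-r}\to Y\qquad\text{by}\qquad f_r(\si)=y_r(\lam_r\si\rho_r).
\]
Then $f_r(\si_r)\neq f_r(\tau_r)$, and the domain of $f_r$ has at most three elements. After interchanging $\si_r$ and $\tau_r$ if necessary, we therefore have
\begin{equation}\label{eq:fibre}
f_r(\si)=f_r(\si_r)\iff\si=\si_r.
\end{equation}
Now put
\[
Y_r=\{y_r(\lam_r\eta):\eta\in H_r\}\qquad\text{and}\qquad Z_r=\{y(\al\be):y\in Y,\ \al\in\K_{n,r},\ \be\in\K_{r,n}\},
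\]
so that $Y_r\subseteq Z_r$. The proposition follows from three observations.

\step{Each $Y_r$ has at least $|H_r|/\gamma_r$ points} Suppose $y_r(\lam_r\eta)=y_r(\lam_r\eta')$. For any $\theta\in\K_{n,m-r}$, acting by $\theta\rho_r\in M$ gives $f_r(\eta\theta)=f_r(\eta'\theta)$. By \eqref{eq:fibre}, it follows that $\eta\theta=\si_r$ if and only if $\eta'\theta=\si_r$. By Lemma~\ref{lem:sep}, there are at most $\gamma_r$ such $\eta'$ for each $\eta$.

\step{The $Y_r$ are pairwise disjoint} In fact $Y_r\cap Z_s=\varnothing$ whenever $s<r$. For suppose $y_r(\lam_r\eta)=y(\al\be)$, where $\be\in\K_{s,n}$. For any $\si\in\K_{r,m-r}$, acting by $\eta^*\si\rho_r\in M$ gives
\[
f_r(\si)=y\big(\al(\be\eta^*\si)\rho_r\big).
\]
The diagram $\be\eta^*\si$ has $s+m-r<m$ vertices, so by \eqref{eq:min} it does not depend on $\si$. But $f_r$ is not constant.

\step{Some point lies in no $Y_r$} The distinct points $f_t(\si_t)$ and $f_t(\tau_t)$ belong to $Z_e$, and hence to no $Y_r$ with $r>e$. Both are fixed by $\zeta=\rho_t^*\rho_t\in M$. On the other hand, $\zeta$ is constant on $Y_e$, because $\eta\rho_t^*\in\K_{e,e}=\{\id_e\}$ for all $\eta\in H_e$. So at most one of the two points belongs to $Y_e$.
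\end{proof}

\begin{rem}
In \cite[Theorems 4.1, 5.1 and 6.1]{CEM} the degrees are expressed using the sets $P_r$ of rank-$r$ projections $\varepsilon=\varepsilon^2=\varepsilon^*$ of $M$. The map $\eta\mapsto\eta^*\eta$ sends $H_r$ onto $P_r$, and its fibres are the $G_r$-orbits, so $N=\sum_{r\in R}(|G_r|/\gamma_r)|P_r|$. The coefficients are $2,3,3$ for $\K=\B$ and $r=2,3,4$, and are $1$ otherwise. So Theorem~\ref{thm:sum} gives those expressions as well.
\end{rem}

\section{Combinatorics: evaluating the sum}\label{sect:C}

To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:sum}, it remains to count. The calculation is essentially that of \cite[Section~7]{CEM}.

\begin{prop}
In each case, $N$ is the number shown in Table~\ref{tab:main}.
\end{prop}

\begin{proof}
By bending, $|\K_{p,q}|=d(p+q)$ depends only on $p+q$. For $\P$, $\PB$, $\PP$ and $\M$, the sequence $d$ counts set partitions, partial matchings and their non-crossing versions, so it is $B$, $I$, $C$ and $M$, respectively. For $\TL$ we have $d(2k)=C(k)$.

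\step{Case 1: $m=2$} For $r\leq2$, a diagram in $\K_{r,n}$ lies outside $H_r$ precisely when an upper vertex is a singleton or two upper vertices share a block. Hence
\[
|H_0|=d(n),\qquad|H_1|=d(n+1)-d(n),\qquad|H_2|=d(n+2)-2d(n+1)+d(n)-c,
\]
where $c$ counts the diagrams in $\K_{2,n}$ in which $1$ and $2$ share a block. For $\P$ and $\PP$, merging these two vertices gives $c=d(n+1)$. For $\PB$ and $\M$, deleting them gives $c=d(n)$. The four formulae now follow from $N=d(n+1)+|H_2|/\gamma_2$.

\step{Case 2: $\K=\TL$} For $n=2k$ the value is that for $\PP_k$, by \eqref{eq:PPTL}. For $n=2k-1$ we have $|H_1|=C(k)$. A diagram in $\TL_{3,n}$ lies outside $H_3$ precisely when it has one of the blocks $\{1,2\}$ and $\{2,3\}$, so $|H_3|=C(k+1)-2C(k)$. Thus $N=C(k+1)-C(k)$.

\step{Case 3: $\K=\B$} Choosing the lower ends of the transversals, and then matching the remaining vertices, gives $|H_r|=n(n-1)\cdots(n-r+1)\cdot(n-r-1)!!$, where $(-1)!!=1$. Therefore
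\[
N=\begin{cases}
\big(1+\frac{n-1}2\big)\,n!!=\frac{n+1}2\cdot n!!&\text{if $n$ is odd}\\[1mm]
\big(1+n+\frac{n(n-2)}8\big)\,(n-1)!!=\frac{(n+2)(n+4)}8\cdot(n-1)!!&\text{if $n$ is even.}
\end{cases}
\]
This completes the proof of the proposition, and of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
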